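\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\spl}{split}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
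\DeclareMathOperator{\bit}{bit}
\DeclareMathOperator{\push}{push}
\DeclareMathOperator{\pop}{pop}

\title{Undecidability for Linear Combinations of\\ Data Vectors over Homogeneous Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data vector is a finite formal sum of elements of an infinite data domain.
For unordered data, ordered data and the random graph, one can decide whether a
data vector is a linear combination of renamed copies of finitely many others.

We show that this does not extend to all finitely bounded homogeneous domains.
Over one such domain the problem is undecidable for a fixed, reversible set of
base vectors, whether the coefficients range over $\N$, $\Z$, $\Q$ or any
nonzero commutative ring. Over the same domain and every field, the space of
data vectors has infinite ascending and descending chains of equivariant
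subspaces. So the ascending chain conjecture for orbit-finite vector spaces
fails even in a finite relational signature.

The proofs store a stack in a linear combination whose individual summands do
not determine its content. The same device gives an oligomorphic domain with a
decidable theory over which equivalence of weighted orbit-finite automata is
undecidable, over every field.
\end{abstract}

\section{Introduction}

Systems that manipulate names, time stamps or addresses have infinitely many
local states, but often only finitely many up to renaming. The usual way to
express this is to draw data from a structure $\D$ and to let its automorphisms
be the renamings. When $\D$ has finitely many orbits of $n$-tuples for each $n$,
and these can be computed, many algorithms for finite objects carry over. Graph
reachability and the minimisation of deterministic automata are examples.

We ask whether linear algebra carries over as well. A \emph{data vector} is a
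function $v:\D\to\Z$ that is zero almost everywhere. Hofman, Leroux and
Totzke~\cite{HLT} introduced the following \emph{Expressibility} problem in the
case where $\D$ has no structure.

\begin{quote}
\textbf{Input:} a finite set $V$ of data vectors and a data vector $x$.\\
\textbf{Question:} is $x$ a finite sum of renamed copies of vectors in $V$?
\end{quote}

They showed that it is NP-complete, and in P if $V$ is reversible, for instance
if $V=-V$. The reversible case amounts to solving linear equations over $\Z$.
Linear equations have since been solved over many richer domains.

These algorithms rely on a linear combination having little hidden structure.
Over unordered data, the values of $x$ and their total already decide the
reversible case. We build a domain in which a sum of three ordered pairs
\[
  (x,y)+(y,z)+(z,x)
\]
can stand for a bit together with a fourth pair, although no single summand
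determines either. The fourth pair may in turn be a summand of such a triangle.
In this way a sum of $3^n$ pairs holds a stack of $n$ bits.

\paragraph*{Contributions and Outline.}
After fixing notation in Section~\ref{sec:vectors}, we introduce in
Section~\ref{sec:groves} finite structures called \emph{groves}. They are rooted
trees that carry an unrooted tree at every node.

Section~\ref{sec:expr} derives from them a finitely bounded homogeneous domain
$\D$. Such a domain is specified by finitely many forbidden finite
substructures, just like the rational order or the random graph. We embed the
right ideals of the monoid ring of $\{0,1\}^*\times\{0,1\}^*$ into the
equivariant modules of data vectors over $\D$ (Theorem~\ref{thm:embed}). This
has two consequences.
\begin{itemize}
\item Expressibility over $\D$ is undecidable for a fixed set $V=-V$, and so is
its variant with coefficients from any nonzero commutative ring
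(Theorem~\ref{thm:undec}).
\item Over every such ring, the equivariant modules of data vectors satisfy
neither the ascending nor the descending chain condition
(Theorem~\ref{thm:chains}).
\end{itemize}

In Section~\ref{sec:weighted} we add data values that act on linear combinations
as push and pop instructions. The resulting domain $\A$ is oligomorphic and has
a decidable theory, and equivalence of weighted orbit-finite automata over $\A$
is undecidable (Theorem~\ref{thm:weighted}). The signature of $\A$ is finite but
contains function symbols. We leave open whether this last theorem holds for a
finitely bounded homogeneous domain.

Section~\ref{sec:app} draws consequences for state equations of Petri nets, for
orbit-finite linear programs and for register automata.

\paragraph*{Related Research and Motivation.}
Expressibility is the state equation of Petri nets with data. It has been
studied for ordered data~\cite{HL} and for sets of unordered data~\cite{HR}, and
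it led to algorithms for orbit-finite linear equations~\cite{GHL22}, linear
programs~\cite{GHL23} and integer reachability~\cite{GKL} over unordered data.
Linear equations are also decidable over the random graph and related
domains~\cite{YBK}, over effective Ramsey structures~\cite{Evans}, and under
well-quasi-ordering assumptions~\cite{GLa,GLo}. The undecidability results that
we know in this area use more than linear equations: they concern integer
inequalities with infinite solutions~\cite{GHL23} or nonlinear
polynomials~\cite{GLo}.

A second line of work starts from weighted automata. Boja\'nczyk, Fijalkow, Klin
and Moerman~\cite{BFKM} decide their equivalence over unordered and ordered
data, and leave other domains open. Their algorithm terminates because chains of
equivariant subspaces have finite length. They show that descending chains can
be infinite over a vector space of data in characteristic two, and they
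conjecture that ascending chains are finite over every oligomorphic domain.
Yang, Boja\'nczyk and Klin~\cite{YBK} trace this question to Camina and
Evans~\cite{CE} and call it an important open problem. They prove finite length
for several new domains, and note that none of the known failures has a finite
relational signature. Theorem~\ref{thm:chains} refutes the conjecture in such a
signature and in every characteristic. Theorems~\ref{thm:undec}
and~\ref{thm:weighted} show that no other method can solve the two algorithmic
problems in general.

Our proofs use choices that always exist but cannot be made invariantly. This
idea comes from the orientations of sparse graphs used by Evans, Hubi\v{c}ka and
Ne\v{s}et\v{r}il~\cite{EHN}. A recent preprint constructs a finitely bounded
homogeneous structure without a precompact Ramsey expansion~\cite{Ramsey}, and
another builds on it to address Thomas' conjecture on reducts~\cite{Thomas},
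which is connected with finite length over finite fields (see~\cite{YBK}). We do
not use these two constructions and claim no priority for model-theoretic
phenomena of that kind. Lemma~\ref{lem:cocycle} is the familiar cocycle identity
for oriented medians in a tree.

\section{Data Vectors}\label{sec:vectors}

A \emph{domain} is a countable structure $\D$. It is \emph{oligomorphic} if
$\Aut(\D)$ has finitely many orbits on each $\D^n$. It is \emph{homogeneous} if
every isomorphism between finitely generated substructures extends to an
automorphism. It is \emph{finitely bounded} if its signature is finite and
relational and there is a $k$ such that a finite structure embeds into $\D$
whenever all its substructures with at most $k$ elements do. A set or function
is \emph{equivariant} if it is invariant under $\Aut(\D)$.

Throughout, $K$ is a nonzero commutative ring with unit. We write $K[X]$ for the
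module of finite formal $K$-linear combinations of elements of $X$. The elements
of $K[\D]$ are the \emph{data vectors}, and automorphisms act on them linearly.
A \emph{permutation sum} of a set $V$ of vectors is a finite sum of vectors $gv$
with $g\in\Aut(\D)$ and $v\in V$. The $K$-linear span of these vectors is
$\Span_K(V)$. Integer vectors are read in $K[\D]$ through the map $\Z\to K$.

Our domains are Fra\"iss\'e limits. We write $\gen S$ for the substructure
generated by $S$. Partial functions are made total by letting them return their
first argument where they are undefined.

\begin{fact}[{\cite[Sections 7.1 and 7.4]{Hodges}}]\label{fact:fraisse}
Let $\C$ be the class of finite models of a universal sentence in a finite
signature of relation and function symbols. Suppose that $\C$ has the
amalgamation property, also over the empty structure, and that the size of an
$n$-generated member of $\C$ is bounded by a computable function of $n$. Then
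there is a countable homogeneous oligomorphic structure $\M$, the \emph{limit}
of $\C$, whose finitely generated substructures are up to isomorphism the
members of $\C$. It has the \emph{extension property}: if $A$ is a substructure
of both $\M$ and $B\in\C$, then $B$ embeds into $\M$ over $A$.
\end{fact}

Amalgams, and extensions by one generator, can be found by exhaustive search.
Hence $\M$ has a computable presentation in which equality of orbits is
decidable and quantifiers can be eliminated effectively. We call such a
structure \emph{effective}. Its first-order theory is decidable.

Function symbols can be removed if generation is local. Say that $\M$ has
\emph{$r$-ary closure} if, for every $S$, each element of $\gen S$ is generated
by at most $r$ elements of $S$.

\begin{lemma}\label{lem:relational}
Let $\M$ be as in Fact~\ref{fact:fraisse}, with $r$-ary closure, and let
$X\subseteq\M^n$ be equivariant. There is a finitely bounded homogeneous
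structure $\D$ with universe $X$ such that $\Aut(\D)$ and $\Aut(\M)$ have the
same orbits on finite tuples from $X$.
\end{lemma}

\begin{proof}
There are finitely many orbits of $r$-tuples, and each tuple generates a finite
set. So there is a finite set of terms in $r$ variables, including the
variables, whose values on $S^r$ exhaust $\gen S$ for every $S$. Choose $q\ge3$
to be at least the number of variables in the universal sentence and at least
$2(a+1)$ for every arity $a$ in the signature. Put $k=qr$, and give $\D$ one
relation for each $\Aut(\M)$-orbit on $X^k$.

Let $U$ be a finite structure whose substructures with at most $k$ elements
embed into $\D$. Give each $u\in U$ formal coordinates $u_1,\dots,u_n$. An
\emph{expression} is one of our terms applied to formal coordinates. Any $q$
expressions mention at most $k$ elements of $U$. An embedding of these elements
into $\D$ is unique up to $\Aut(\M)$, and it gives the expressions values in
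$\M$. Declare that expressions are equal, satisfy a relation, or lie in the
graph of a function, if their values do.

This equality is an equivalence compatible with the relations and graphs, the
graphs are single-valued, and the universal sentence holds. Indeed, each
instance of these statements involves at most $q$ expressions and is true in
$\M$. The functions are total, because the value of a function on given
expressions is the value of an expression that mentions no further elements of
$U$. So the expressions modulo equality form a structure $U^*\in\C$.

Embed $U^*$ into $\M$ and send each $u\in U$ to the image of $(u_1,\dots,u_n)$.
The expressions over at most $k$ elements of $U$ form a copy of the substructure
generated by any embedded image of these elements. Since $\M$ is homogeneous,
our map is therefore an embedding of $U$ into $\D$. Hence $\D$ is finitely
bounded.

If $U\subseteq\D$, then $U^*$ is the substructure of $\M$ generated by the
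coordinates of $U$. An isomorphism between finite substructures of $\D$ thus
induces one between substructures of $\M$, which extends to an automorphism of
$\M$. This gives homogeneity and the claim about orbits.
\end{proof}

\section{Groves}\label{sec:groves}

This section constructs the structure from which both of our domains are
derived.

A \emph{plane tree} is a finite nonempty unrooted tree whose vertices are leaves
or \emph{branch points} of degree three, with a cyclic order on the edges at
each branch point. A single vertex counts as a leaf. Three distinct leaves
$x,y,z$ have a median $\med(x,y,z)$, the branch point where the paths between
them meet. Let $\sgn(x,y,z)$ be $1$ if the edges from the median towards $x,y,z$
are in cyclic order, and $-1$ otherwise. In the free abelian group on the branch
points, put
\[
  c(x,y,z)=\sgn(x,y,z)\cdot\med(x,y,z),
\]
and put $c(x,y,z)=0$ if two of the arguments coincide.

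\begin{lemma}\label{lem:cocycle}
For distinct leaves $x,y,z$ and any leaf $r$,
\[
  c(r,x,y)+c(r,y,z)+c(r,z,x)=c(x,y,z).
\]
\end{lemma}

\begin{proof}
Both sides are invariant under rotating $x,y,z$, and the case $r=x$ is
immediate. If the four leaves are distinct, we may assume after a rotation that
the path from $r$ to $x$ is disjoint from the path from $y$ to $z$. Then
$\med(r,x,y)=\med(r,x,z)$, and $y$ and $z$ are reached from this vertex through
the same edge. Hence $c(r,x,y)=c(r,x,z)=-c(r,z,x)$. For the same reason
$c(r,y,z)=c(x,y,z)$.
\end{proof}

\begin{definition}\label{def:grove}
A \emph{grove} consists of a finite linear order of \emph{levels} and a finite
set of \emph{nodes}, with the following data and conditions.
\begin{enumerate}
\item Each node $\nu$ has a level $\lev(\nu)$ and its own plane tree. The leaves
of this tree are the \emph{points} of $\nu$. An \emph{arc} of $\nu$ is an
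ordered pair of distinct points of $\nu$. Points and arcs have the level of
their node.
\item Each branch point has a \emph{label} $(a,\ell)$, where $a\in\{0,1\}$ and
$\ell$ is a level.
\item For each node $\nu$ and level $\ell<\lev(\nu)$, an arc $\nu|\ell$ of level
$\ell$ is given. Its node $\mu$ is the \emph{ancestor} of $\nu$ on level $\ell$,
and $\mu|\ell'=\nu|\ell'$ for all $\ell'<\ell$.
\item Any two nodes $\nu,\nu'$ have a common ancestor, where each node also
counts as its own ancestor. The highest level of a common ancestor is
$\spl(\nu,\nu')$.
\end{enumerate}
\end{definition}

Thus the nodes form a rooted tree, and every node other than the root is
attached to an arc of its parent. For points $x,y$ we write $x|\ell$ and
$\spl(x,y)$ for the values at their nodes.

We regard a grove as a structure whose elements are its levels and points. The
functions are $\lev$, $\spl$, the two components of $x|\ell$, and the level in
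the label of $\med(x,y,z)$. The relations are: being a level, the order of
levels, lying in the same node, $\sgn(x,y,z)=1$, the bit in the label of
$\med(x,y,z)$, and $\med(x,y,z)=\med(x,y,w)$.

Groves are the finite models of a universal sentence. This is evident for
conditions 3 and 4. For condition 2, note that triples with the same median can
be turned into each other by permutations and by replacing one leaf at a time.
For condition 1, a plane tree with a distinguished leaf $r$ is the same as an
ordered rooted binary tree on the other leaves. These are the convexly ordered
binary branching $C$-relations, which have finitely many universal
axioms~\cite{AN,Bod}. We require these axioms for every $r$, and require that
the relations on the other leaves are those given by the rooted tree.

\begin{theorem}\label{thm:groves}
The class of groves satisfies the hypotheses of Fact~\ref{fact:fraisse}. Its
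limit $\G$ has $10$-ary closure.
\end{theorem}

We need two lemmas. Labels produce levels from points, and levels produce
further points. The first lemma says that this process stops after one round.

\begin{lemma}\label{lem:closure}
Let $S$ be a subset of a grove. For a set $L$ of levels, let $P(L)$ consist of
the points in $S$ and the components of the arcs $x|\ell$, where $x\in S$,
$\ell\in L$ and $\ell<\lev(x)$. Let $L_0$ consist of the levels in $S$ and the
levels $\spl(x,y)$ for points $x,y\in S$. Let $L_1$ consist of $L_0$ and the
levels in the labels of medians of triples from $P(L_0)$. Then
$\gen S=L_1\cup P(L_1)$.
\end{lemma}

\begin{proof}
We check that the right-hand side is closed under the functions. Since
$\lev(x)=\spl(x,x)$, it is closed under $\lev$. Let $p,p'\in P(L_1)$. They lie
in ancestors of the nodes of some $x,x'\in S$. So $p|\ell=x|\ell$ for
$\ell<\lev(p)$, and
\[
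  \spl(p,p')=\min\{\lev(p),\lev(p'),\spl(x,x')\}\in L_1 .
\]

It remains to consider labels. Let $\ell\in L_1\setminus L_0$, and suppose that
$x|\ell$ and $x'|\ell$ lie in the same node, where $x,x'\in S$. Then
$\spl(x,x')\ge\ell$, and the inequality is strict because $\ell\notin L_0$.
Condition 3 gives $x|\ell=x'|\ell$. Hence a node of level $\ell$ contains at
most two points of $P(L_1)$. Any three distinct points of $P(L_1)$ in a common
node therefore belong to $P(L_0)$, and the level in the label of their median is
in $L_1$.
\end{proof}

\begin{lemma}\label{lem:amalgam}
Let $B_1,B_2$ be groves whose intersection is a common substructure $A$. There
is a grove that contains both as substructures, and in which every node that
meets both $B_1$ and $B_2$ also meets $A$.
\end{lemma}

\begin{proof}
We use induction on the number of levels outside $A$.

Suppose first that all levels are in $A$. Take the nodes of $B_1$ and of $B_2$,
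and identify two of them if they share a point. Identified nodes have the same
arcs $\nu|\ell$, since these lie in $A$.

At an identified node we have to merge two labelled plane trees $T_1,T_2$, which
induce the same tree $T_0$ on their common leaves. If $T_0$ has at least two
leaves, each $T_i$ arises from $T_0$ by subdividing edges and attaching a tree
at each new vertex. We perform both sets of subdivisions and attachments,
keeping the new vertices distinct. Suppose $T_0$ is a single leaf $r$. If one
$T_i$ equals $T_0$, we take the other. Otherwise we glue $T_1$ and $T_2$ at $r$,
make this vertex a branch point with an arbitrary label and cyclic order, and
attach the leaf $r$ to it.

Finally, add a new lowest level $\bot$ with one node of two points, and let one
of its arcs be $\nu|\bot$ for all other nodes $\nu$. This ensures condition 4.
On the old levels, the ancestors of a node of $B_i$ are as in $B_i$. So $B_1$
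and $B_2$ are substructures of the result.

For the induction step, assume by symmetry that $B_2$ has a level $m\notin A$.
Let $A'=\gen{A\cup\{m\}}$ in $B_2$, and let $m^+$ be the least level of $A$
above $m$, if there is one. For points $x,x'\in A$ above level $m$, the arcs
$x|m$ and $x'|m$ lie in the same node exactly when $\spl(x,x')\ge m^+$, and then
they are equal. By Lemma~\ref{lem:closure}, $A'$ therefore arises from $A$ by
the following \emph{insertion}. Add the level $m$. Give each node $\nu$ of level
$m^+$ its own new parent of level $m$, consisting of the two points of a new arc
$\nu|m$. All other arcs are then dictated by condition 3.

Perform the same insertion in $B_1$, placing $m$ immediately below $m^+$, or on
top if $m^+$ does not exist. Use the points of $A'$ for the parents of nodes of
$A$, and fresh points for the other parents. Distinct nodes receive distinct
parents, so $\spl$ is unchanged. We obtain a grove $B_1'$ that contains $B_1$
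and $A'$ as substructures, with $B_1'\cap B_2=A'$.

Apply the induction hypothesis to $B_1'$ and $B_2$. A node that meets both $B_1$
and $B_2$ then meets $A'$. Its level is not $m$, so it meets $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groves}]
Amalgamation is Lemma~\ref{lem:amalgam}. By Lemma~\ref{lem:closure}, the size of
$\gen S$ is bounded by a polynomial in $|S|$. An element of $L_0$, $P(L_0)$,
$L_1$ or $P(L_1)$ is generated by at most $2$, $3$, $9$ or $10$ elements of $S$,
respectively.
\end{proof}

\section{Expressibility}\label{sec:expr}

Let $E\subseteq\G^2$ be the set of arcs of $\G$. From now on, $\D$ is the
finitely bounded homogeneous domain that Lemma~\ref{lem:relational} provides on
\[
  E\times E\subseteq\G^4 .
\]
The renamings of a data vector under $\Aut(\D)$ and under $\Aut(\G)$ are the
same, so we work with the latter group. We first show how a sum of arcs encodes
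a word. We then use the two arcs of a data value to encode a pair of words.

\begin{definition}\label{def:fork}
Let $e$ be an arc of level $\ell$ and $a\in\{0,1\}$. An \emph{$a$-fork over $e$}
is a triple $f=(x,y,z)$ of distinct points of a node $\nu$ such that
$\lev(\nu)>\ell$, $\nu|\ell=e$, $\sgn(x,y,z)=1$, and $\med(x,y,z)$ has the label
$(a,\ell)$. Its \emph{boundary} is the sum of arcs
\[
  \partial f=(x,y)+(y,z)+(z,x).
\]
\end{definition}

In any grove we can \emph{grow} an $a$-fork over $e$ on a prescribed level
$\ell'>\ell$. Add a path of new nodes attached to $e$, one on each level in the
interval $(\ell,\ell']$. Give the last node three points and a branch point
labelled $(a,\ell)$, and give the other new nodes two points each. The old grove
is a substructure of the new one. We may also add a new top level first. By the
extension property, every arc of $\G$ therefore has a $0$-fork and a $1$-fork
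over it.

Let $\Z[\{0,1\}^*]$ be the ring of integer combinations of binary words, with
concatenation as product. Its unit is the empty word $\eps$.

\begin{definition}
A \emph{reading} is a linear map $s:\Z[E]\to\Z[\{0,1\}^*]$ such that
\begin{equation}\label{eq:reading}
  s(\partial f)=a\cdot s(e)\qquad\text{for every $a$-fork $f$ over an arc $e$.}
\end{equation}
Here $a$ stands for the one-letter word.
\end{definition}

Automorphisms map forks to forks. So if $s$ is a reading and $g\in\Aut(\G)$,
then $s\circ g$ is a reading. Each arc occurs in infinitely many of the
equations~\eqref{eq:reading}, and the main point is that they still have nonzero
solutions.

\begin{lemma}\label{lem:reading}
For every arc $e_0$ there is a reading $s$ with $s(e_0)=\eps$.
\end{lemma}

\begin{proof}
Choose a point $r_\nu$ in every node $\nu$ of $\G$. Let $e=(x,y)$ be an arc of
$\nu$. If $r_\nu\notin\{x,y\}$ and $\med(r_\nu,x,y)$ has a label $(a,\ell)$ with
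$\ell<\lev(\nu)$, put
\[
  h(e)=\nu|\ell,\qquad \omega(e)=\sgn(r_\nu,x,y)\cdot a .
\]
Otherwise $h(e)$ is undefined. Note that $h$ strictly decreases levels.

Let $e_0=(x_0,y_0)$ belong to the node $\nu_0$. For an arc $(x,y)$ of $\nu_0$,
let $s(x,y)$ be $\eps$ if $x=x_0$, let it be $-\eps$ if $y=x_0$, and let it be
zero otherwise. For any other arc $e$, the sequence $e,h(e),h^2(e),\dots$
contains at most one arc of $\nu_0$. If $h^n(e)$ is such an arc, put
\[
  s(e)=\omega(e)\,\omega(h(e))\cdots\omega(h^{n-1}(e))\;s(h^n(e)).
\]
If there is none, put $s(e)=0$. For every arc $e$ outside $\nu_0$ we then have
$s(e)=\omega(e)s(h(e))$ if $h(e)$ is defined, and $s(e)=0$ if it is not.

Let $f=(x,y,z)$ be an $a$-fork over $e$ in a node $\nu$. If $\nu=\nu_0$, the
three terms of $s(\partial f)$ sum to zero. Also $s(e)=0$, since $e$ lies on a
lower level than $\nu_0$. So~\eqref{eq:reading} holds.

Suppose $\nu\ne\nu_0$, and consider the plane tree spanned by $r_\nu,x,y,z$. Let
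$\varphi$ be the linear map that sends a branch point labelled $(a',\ell')$ to
$a'\cdot s(\nu|\ell')$ if $\ell'<\lev(\nu)$, and to zero otherwise. Then
$s(p,q)=\varphi(c(r_\nu,p,q))$ for each of the three arcs $(p,q)$ in
$\partial f$. Lemma~\ref{lem:cocycle} gives
$s(\partial f)=\varphi(c(x,y,z))=a\cdot s(e)$.
\end{proof}

We now pass from words to vectors. Fix a computable presentation of $\G$. For
$a\in\{0,1\}$, let $F_a:\Z[E]\to\Z[E]$ be the linear map that sends $e$ to the
boundary of the first $a$-fork over $e$ in a computable enumeration of triples.
These maps are computable, but they do not commute with renamings. For a word
$w=a_1\cdots a_n$, put $F_w=F_{a_1}\circ\dots\circ F_{a_n}$.
By~\eqref{eq:reading} and linearity, every reading $s$ satisfies
\begin{equation}\label{eq:word}
  s(F_w\,v)=w\cdot s(v)\qquad\text{for all } v\in\Z[E].
\end{equation}

Let $R_K=K[\{0,1\}^*\times\{0,1\}^*]$ be the monoid ring of pairs of words,
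multiplied componentwise. It acts from the left on $K[\D]=K[E]\otimes K[E]$ by
\[
  (u,w)*(e,e')=F_u\,e\otimes F_w\,e' .
\]
For a right ideal $J$ of $R_K$, define the equivariant submodule
\[
  W(J)=\Span_K\{\,p*d \mid p\in J,\ d\in\D\,\}.
\]
Fix an arc $e_0$ and put $d_0=(e_0,e_0)$.

\begin{theorem}\label{thm:embed}
Let $J$ be a right ideal of $R_K$.
\begin{enumerate}
\item For every $p\in R_K$, we have $p*d_0\in W(J)$ if, and only if, $p\in J$.
In particular, $W(J')\subseteq W(J)$ if, and only if, $J'\subseteq J$.
\item If $J$ is generated by $p_1,\dots,p_n\in R_\Z$, then $W(J)=\Span_K(V)$ for
a finite set $V\subseteq\Z[\D]$ that does not depend on $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a reading $s$, define a $K$-linear map $\sigma_s:K[\D]\to R_K$ by
$\sigma_s(e,e')=s(e)\otimes s(e')$. By~\eqref{eq:word},
\[
  \sigma_s(p*d)=p\cdot\sigma_s(d)\qquad\text{for all } p\in R_K,\ d\in\D .
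\]
Let $p\in J$ and $g\in\Aut(\G)$. Since $s\circ g$ is also a reading,
\[
  \sigma_s\bigl(g(p*d)\bigr)=\sigma_{s\circ g}(p*d)=p\cdot\sigma_{s\circ g}(d)\in J .
\]
Hence $\sigma_s$ maps $W(J)$ into $J$. For the reading of
Lemma~\ref{lem:reading} we have $\sigma_s(p*d_0)=p$ for every $p\in R_K$. So
$p*d_0\in W(J)$ implies $p\in J$. The converse holds by definition.

For the second claim, let $q\in R_K$. The vector $(p_iq)*d=p_i*(q*d)$ is a
$K$-linear combination of vectors $p_i*d'$. So the integer vectors $p_i*d'$,
with $d'\in\D$, generate $W(J)$. The sizes of their supports and their
coefficients are bounded independently of $d'$. Since $\D$ is oligomorphic, they
lie in finitely many orbits. Let $V$ contain one of them from each of these
orbits.
\end{proof}

We can now prove the main results about $\D$.

\begin{theorem}\label{thm:undec}
There is a finite set $V=-V$ of integer data vectors over the finitely bounded
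homogeneous domain $\D$ such that, given $x\in\Z[\D]$, it is undecidable whether
$x$ is a permutation sum of $V$. For every nonzero commutative ring $K$, it is
also undecidable whether $x\in\Span_K(V)$.
\end{theorem}

\begin{proof}
Fix a finite monoid presentation on the generators $0,1$, with relations
$l_i=r_i$, whose word problem is undecidable~\cite{Post47,Mat}. Write $\approx$
for the congruence it generates. Let $J_K$ be the right ideal of $R_K$ generated
by the elements $(a,\eps)-(\eps,a)$ for $a\in\{0,1\}$ and
$(\eps,l_i)-(\eps,r_i)$. As a $K$-module it is spanned by the differences
\[
  (au,t)-(u,at)\qquad\text{and}\qquad(u,l_it)-(u,r_it),
  \qquad u,t\in\{0,1\}^* .
\]

We claim that $(\eps,w)-(\eps,w')\in J_K$ exactly when $w\approx w'$. Write
$\tilde u$ for the reverse of $u$. Modulo $J_K$ we have
\[
  (\eps,u\,l_i\,t)\equiv(\tilde u,l_it)\equiv(\tilde u,r_it)\equiv(\eps,u\,r_i\,t),
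\]
which gives one direction. For the other, consider the linear map from $R_K$ to
the free $K$-module on the $\approx$-classes that sends $(u,t)$ to the class of
$\tilde u\,t$. It vanishes on $J_K$. Since $K$ is nonzero, it vanishes on
$(\eps,w)-(\eps,w')$ only if $w\approx w'$.

Take $V$ from Theorem~\ref{thm:embed} and close it under negation. From $w$ and
$w'$ we can compute the vector
\[
  x=\bigl((\eps,w)-(\eps,w')\bigr)*d_0
\]
together with the substructure of $\D$ on its support. By
Theorem~\ref{thm:embed}, for every $K$,
\begin{equation}\label{eq:reduction}
  x\in\Span_K(V)\iff w\approx w' .
\end{equation}
As $V=-V$, the permutation sums of $V$ are the elements of $\Span_\Z(V)$.
\end{proof}

\begin{theorem}\label{thm:chains}
For every nonzero commutative ring $K$, the subsets of $\N$, ordered by
inclusion, embed into the equivariant submodules of $K[\D]$. In particular,
$K[\D]$ has infinite strictly ascending and strictly descending chains of
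equivariant submodules.
\end{theorem}

\begin{proof}
For $S\subseteq\N$, let $J_S$ be the right ideal generated by the pairs
$(0^n1,\eps)$ with $n\in S$. No word $0^n1$ is a prefix of another such word, so
$(0^n1,\eps)\in J_S$ exactly when $n\in S$. By Theorem~\ref{thm:embed}, the map
$S\mapsto W(J_S)$ is an order embedding.
\end{proof}

\section{Weighted Automata}\label{sec:weighted}

We use the model of~\cite{BFKM}. A \emph{weighted orbit-finite automaton} has
orbit-finite sets $Q$ of states and $\Sigma$ of letters, and weight functions
$I:Q\to K$, $\delta:Q\times\Sigma\times Q\to K$ and $F:Q\to K$. It must be
\emph{non-guessing}: finitely many states have nonzero initial weight, and each
state has finitely many transitions of nonzero weight on each letter. The value
of a word is the sum, over its runs, of the product of the weights along the
run. Two automata are \emph{equivalent} if they give each word the same value.

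In the automata below, $Q$ and $\Sigma$ are finite disjoint unions of
equivariant sets of tuples of data, and all weight functions are equivariant.
Over an effective domain such an automaton is given by finitely many
quantifier-free formulas.

\begin{theorem}\label{thm:weighted}
There is an effective oligomorphic domain $\A$ such that, for every nonzero
commutative ring $K$, equivalence of weighted orbit-finite automata over $\A$ is
undecidable. This holds even if one automaton is zero, and the other has weights
in $\{-1,0,1\}$ and gives every word the value $0$ or $1$.
\end{theorem}

The maps $F_a$ and the readings of Section~\ref{sec:expr} depend on infinitely
many arbitrary choices, so an automaton cannot apply them. We therefore add data
values that each record the choices for a single level.

\begin{definition}
An \emph{equipped grove} is a grove together with finitely many further
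elements, called \emph{tools}, of two kinds.
\begin{enumerate}
\item A \emph{selector} $r$ has a level $\lev(r)$. It picks a point $r(\nu)$ in
every node $\nu$ of that level.
\item A \emph{pusher} $b$ has a bit $\bit(b)$ and two levels
$\src(b)<\tgt(b)$. To every arc $e$ of level $\src(b)$ it assigns a
$\bit(b)$-fork $b(e)$ over $e$, on level $\tgt(b)$.
\end{enumerate}
\end{definition}

We add relation symbols for the kind and the bit of a tool, and function symbols
for its levels, for $r(\nu)$ and for the three points of $b(e)$. A node is
represented by any of its points. The new conditions are universal.

\begin{lemma}\label{lem:equipped}
Equipped groves satisfy the hypotheses of Fact~\ref{fact:fraisse}.
\end{lemma}

\begin{proof}
A grove with partially defined tools can be \emph{completed} to an equipped
grove. Go through the levels in increasing order. On level $\ell$, let each
selector of that level pick an arbitrary point wherever it is undefined. For
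each pusher with source $\ell$ and each arc of level $\ell$ on which it is
undefined, grow a suitable fork. This adds no levels, and it adds points only in
new nodes above $\ell$. So the process ends with all tools total.

To amalgamate equipped groves $B_1,B_2$ over $A$, first amalgamate the groves by
Lemma~\ref{lem:amalgam}. Each tool keeps the values that it has in $B_1$ or
$B_2$. There is no conflict, because an arc in both lies in $A$, and a node that
meets both meets $A$. Now complete the result.

It remains to bound the size of an equipped grove with $n$ generators. All its
tools are among the generators. Let $\ell_1<\dots<\ell_t$ be their levels,
sources and targets, so $t\le 2n$. Let $G_0$ be the grove generated, without
using tools, by these levels and the remaining generators. We obtain $G_i$ from
$G_{i-1}$ in three steps.
\begin{enumerate}
\item Add $r(\nu)$ for all selectors $r$ and nodes $\nu$ of $G_{i-1}$ of level
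$\ell_i$.
\item Add the points of $b(e)$ for all pushers $b$ with source $\ell_i$ and all
arcs $e$ of level $\ell_i$ that are present after step 1.
\item Take the generated grove.
\end{enumerate}
By Lemma~\ref{lem:closure}, a point that step 3 adds on a level $\ell_j$ with
$j\le i$ would be a component of $x|\ell_j$ for a point $x$ added in step 1 or
2. The ancestor of $x$ on level $\ell_i$ is a node of $G_{i-1}$. So for $j<i$
the arc $x|\ell_j$ lies in $G_{i-1}$. For $j=i$ it is one of the arcs $e$ of
step 2. Thus step 3 adds no point on these levels, and neither does step 2.

It follows that level $\ell_i$ does not change after step 1 of round $i$. Hence
$G_t$ is closed under all tools and contains all levels and points. The size of
$G_i$ is bounded by a fixed polynomial in $n$ and $|G_{i-1}|$, which gives a
computable bound.
\end{proof}

Let $\A$ be the limit of the equipped groves, and let $E$ now denote its set of
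arcs. We define two kinds of linear maps on $\Z[E]$. For a pusher $b$, put
\[
  \push_b(e)=
  \begin{cases}
    \partial\, b(e) & \text{if } \lev(e)=\src(b),\\
    0 & \text{otherwise.}
  \end{cases}
\]
For a selector $r$, a bit $a$, a level $\ell<\lev(r)$ and an arc $(x,y)$ of a
node $\nu$, put
\[
  \pop_{r,a,\ell}(x,y)=\sgn(r(\nu),x,y)\cdot(\nu|\ell)
\]
if $\lev(\nu)=\lev(r)$, $r(\nu)\notin\{x,y\}$, and $\med(r(\nu),x,y)$ has the
label $(a,\ell)$. In all other cases the value is $0$. We say that $\push_b$
\emph{pushes} $\bit(b)$ and that $\pop_{r,a,\ell}$ \emph{pops} $a$.

The next lemma says that these maps implement a stack exactly. An incorrect
sequence of instructions yields the coefficient zero.

\begin{lemma}\label{lem:stack}
Apply to an arc $e_0$ some pushes and then some pops. The coefficient of $e_0$
in the result is $0$ or $1$. If it is $1$, the popped word is the reverse of the
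pushed word. Conversely, for every $e_0$ and every word $w$ there is such a
sequence that pushes $w$ and gives the coefficient $1$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:poppush}
  \pop_{r,a,\ell}\bigl(\push_b(e)\bigr)=
  \begin{cases}
    e & \text{if } \lev(e)=\src(b)=\ell,\ \bit(b)=a,\ \tgt(b)=\lev(r),\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation}
We may assume $\lev(e)=\src(b)$ and $\tgt(b)=\lev(r)$, since otherwise both
sides are zero. Let the fork $b(e)=(x,y,z)$ lie in the node $\nu$. Let $\varphi$
be the linear map that sends the branch points labelled $(a,\ell)$ to
$\nu|\ell$, and all others to zero. On each arc $(p,q)$ of $\partial\,b(e)$, the
pop has the value $\varphi(c(r(\nu),p,q))$. By Lemma~\ref{lem:cocycle}, the
left-hand side of~\eqref{eq:poppush} is $\varphi(\med(x,y,z))$. This median has
the label $(\bit(b),\src(b))$, and $\nu|\src(b)=e$. This
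proves~\eqref{eq:poppush}.

Every vector obtained from $e_0$ by pushes is supported on a single level.
By~\eqref{eq:poppush}, a push followed by a pop either kills such a vector or
leaves it unchanged, and it kills the vector if the two bits differ. Cancel the
innermost pairs one after another. The result is zero, or it is the image of
$e_0$ under the remaining instructions. These are all pushes or all pops. Pushes
strictly raise the level and pops strictly lower it. So $e_0$ has a nonzero
coefficient only if no instruction remains and all bits matched, and then the
coefficient is $1$.

For the converse, let $w=a_1\cdots a_n$. Extend $\gen{e_0}$ by new levels
$\ell_1<\dots<\ell_n$ above $\ell_0=\lev(e_0)$. Add pushers $b_i$ from
$\ell_{i-1}$ to $\ell_i$ with bit $a_i$, and selectors $r_i$ of level $\ell_i$.
Complete this structure as in Lemma~\ref{lem:equipped}, and embed it into $\A$
over $\gen{e_0}$. Apply $\push_{b_1},\dots,\push_{b_n}$ and then
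$\pop_{r_i,a_i,\ell_{i-1}}$ for $i=n,\dots,1$. By~\eqref{eq:poppush} the result
is $e_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
We reduce from Post's correspondence problem over $\{0,1\}$~\cite{Post46}. Let
$(u_j,w_j)_{j\le n}$ be an instance.

A letter is an arc, or a pair $(i,o)$, where $i\in\{1,2\}$ names a stack and $o$
is an instruction, given by a pusher $b$ or by a triple $(r,a,\ell)$. The
\emph{name} of $(i,o)$ records $i$, whether $o$ is a push or a pop, and its bit.
Take a deterministic finite automaton, with state set $C$ and initial state
$c_0$, that accepts the sequences of names consisting of
\begin{itemize}
\item one or more blocks ``push $u_j$ on stack 1, then push $w_j$ on stack 2'',
followed by
\item any number of blocks ``pop $a$ from stack 1, then pop $a$ from stack 2''.
\end{itemize}

The weighted automaton has the states $\{\iota\}\cup(C\times E^3)$. Only $\iota$
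has nonzero initial weight, namely $1$. On reading an arc $e_0$, it moves from
$\iota$ to $(c_0,e_0,e_0,e_0)$ with weight $1$. On reading $(i,o)$ in a state
$(c,e_1,e_2,e_0)$, it updates $c$ by the name of the letter and replaces $e_i$
by an arc $e'$. The weight of this transition is the coefficient of $e'$ in
$o(e_i)$. All other transitions have weight $0$. The final weight is $1$ if $c$
is accepting and $e_1=e_2=e_0$, and it is $0$ otherwise.

This automaton is equivariant and can be computed from the instance. Its weights
are in $\{-1,0,1\}$. Each state has at most three transitions of nonzero weight
on a letter, so it is non-guessing.

A word has the value $0$ unless it consists of an arc $e_0$ followed by
instructions whose names are accepted. In that case its value is the product,
over $i=1,2$, of the coefficient of $e_0$ in the image of $e_0$ under the
instructions for stack $i$. By Lemma~\ref{lem:stack}, this value is $0$ or $1$.
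If it is $1$, both pushed words are the reverse of the common popped word, so
the blocks give a solution of the instance. Conversely, the same lemma turns any
solution into a word of value $1$. The automaton is therefore equivalent to zero
exactly when the instance has no solution.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Petri Nets with Data}

Consider nets with a single place, whose tokens carry values from $\D$. A
\emph{marking} is a vector in $\Z[\D]$ with nonnegative coefficients. A
\emph{net} is a finite set of \emph{transitions}, which are pairs $(u,u')$ of
markings. There is a step from $M$ to $M-gu+gu'$ whenever $g\in\Aut(\D)$ and
$M\ge gu$. The \emph{state equation} for $M$ and $M'$ asks that $M'-M$ be a
combination of renamed effects $u'-u$. It is a necessary condition for
reachability, and over unordered data it can be checked in NP~\cite{HLT}.

\begin{corollary}\label{cor:state}
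There is a one-place net over $\D$, with a symmetric reachability relation,
whose state equation is undecidable. This holds with coefficients in $\N$, $\Z$,
$\Q_{\ge0}$ or $\Q$, and modulo any $m\ge2$.
\end{corollary}

\begin{proof}
Write each vector as $v=v^+-v^-$ with $v^+,v^-$ markings. Take the transitions
$(v^-,v^+)$ for $v$ in the set $V$ of Theorem~\ref{thm:undec}, and the markings
$x^-$ and $x^+$. Since $V=-V$, every step can be undone, and the signs of
coefficients are irrelevant. Now apply~\eqref{eq:reduction}.
\end{proof}

A \emph{place invariant} is a function $\D\to\Q$ whose linear extension vanishes
on all renamed effects. By linear duality, two markings violate the rational
state equation exactly when some place invariant distinguishes them. Call an
invariant \emph{definable} if it is preserved by all automorphisms that fix some
finite tuple of data.

\begin{corollary}
The net of Corollary~\ref{cor:state} has two markings that are distinguished by
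a place invariant, but not by a definable one.
\end{corollary}

\begin{proof}
The pairs of markings that satisfy the rational state equation are recursively
enumerable. A definable function is given by a tuple and one rational number for
each orbit over that tuple. Whether it is an invariant can be checked on the
finitely many orbits of renamed effects over the tuple. If definable invariants
sufficed, the remaining pairs would be recursively enumerable too. This
contradicts Corollary~\ref{cor:state}.
\end{proof}

\subsection{Orbit-Finite Linear Programs}

Introduce an unknown $z_v$ for each renaming $v$ of a vector in $V$, and for
each $d\in\D$ the equation
\[
  \sum_v v(d)\,z_v=x(d).
\]
This is an orbit-finite system in the sense of~\cite{GHL22,GHL23}, and its
matrix does not depend on $x$. By~\eqref{eq:reduction}, it is undecidable
whether it has a solution with finitely many nonzero entries, over any nonzero
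commutative ring or over $\Q_{\ge0}$.

Those papers also allow solutions with infinitely many nonzero entries, provided
that every equation has only finitely many nonzero terms. The additional
equation $z=\sum_v z_v$, with a fresh unknown $z$, excludes such solutions. We
obtain the following for both notions of solution.

\begin{corollary}
Over the finitely bounded homogeneous domain $\D$, solvability of orbit-finite
systems of linear equations is undecidable over every nonzero commutative ring,
and so is feasibility of orbit-finite linear programs over $\Q$.
\end{corollary}

\subsection{Register Automata}

Over every effective oligomorphic domain, one can decide emptiness of
nondeterministic orbit-finite automata and equivalence of deterministic ones, by
a search through orbits of states. Counting runs is harder.

\begin{corollary}
It is undecidable whether two non-guessing nondeterministic orbit-finite
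automata over $\A$ have the same number of accepting runs on every word.
\end{corollary}

\begin{proof}
Take the automaton from the proof of Theorem~\ref{thm:weighted}, with $K=\Z$.
Keep the transitions of nonzero weight, and record the product of their signs in
the state. Let one automaton accept in the states of final weight $1$ with
positive sign, and the other in those with negative sign. The difference between
their numbers of accepting runs on a word is the value of that word.
\end{proof}

\end{document}
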